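\documentclass[a4paper,10pt]{article}
\usepackage[left=.9in,right=.9in,bottom=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nabb}{\nabla\mkern-13mu /\,}
\newcommand{\pr}{\partial}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathbf{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divs}{div_{\mathbb{S}^2}}

\begin{document}

\title{\LARGE\textbf{A dilation identity for axisymmetric waves on extremal Kerr spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short physical-space proof of the Morawetz estimate of Giorgi--Wan \cite{GW} for axisymmetric solutions of $\square_g\psi=0$ on extremal Kerr. A M\"obius change of the radial variable maps the exterior to $-1<y<1$, with trapping at $y=0$. The estimate then follows from the multiplier $(1-y^2)^2(y\pr_y+\frac12)$, applied to the radiation field. The resulting spacetime term is a sum of squares, and the boundary terms are bounded pointwise by the conserved energy density. The estimate holds up to the event horizon, with a universal constant.
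\end{abstract}

\section{Introduction}

Decay for the wave equation
\begin{equation}\label{eq:wave}
\square_g\psi=0
\end{equation}
outside a black hole is usually deduced from an integrated local energy decay, or Morawetz, estimate. For axisymmetric solutions on extremal Kerr, $|a|=M$, Aretakis \cite{Aretakis} proved such an estimate by separation of variables, and Giorgi--Wan \cite{GW} proved one with classical currents. In this paper we derive the theorem of \cite{GW} from one elementary identity.

We use Boyer--Lindquist coordinates $(t,r,\theta,\phi)$. The event horizon is at $r=M$, and axisymmetric waves are trapped at $r_{trap}=(1+\sqrt2)M$. As in \cite{GW}, $\Sigma_0$ is an axisymmetric spacelike hypersurface going from the future event horizon to future null infinity, and $\MM$ is the part of the exterior to its future. The degenerate energy is the flux of $T=\pr_t$, as defined in \cite[Sections 3.2 and 3.4]{GW}:
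\[
E^{(T)}[\psi](0)=\int_{\Sigma_0}\mathcal Q[\psi](T,n_{\Sigma_0}),\qquad
\mathcal Q[\psi]_{\mu\nu}=\pr_\mu\psi\,\pr_\nu\psi-\tfrac12 g_{\mu\nu}\,\pr_\lambda\psi\,\pr^\lambda\psi .
\]
We write $|\nabb\psi|^2=r^{-2}|\nabla_{\Sp}\psi|^2$. Integrals over $\MM$ are taken with respect to the spacetime volume form.

\begin{theorem}\label{thm:main}
Let $\psi$ be an axisymmetric solution of \eqref{eq:wave} on extremal Kerr, of class $C^2$ up to the event horizon, such that $r\psi^2\to0$ as $r\to\infty$ along $\Sigma_0$. Then, for a universal constant $C_0$,
\begin{equation}\label{eq:global}
\begin{split}
\int_{\MM}\ &\frac{M}{r^2}\Big(1-\frac Mr\Big)^4|\pr_r\psi|^2
+\Big(1-\frac{r_{trap}}r\Big)^2\Big(\frac M{r^2}|\pr_t\psi|^2+\frac1r\Big(1-\frac Mr\Big)|\nabb\psi|^2\Big)\\
&+\frac M{r^4}\Big(1-\frac Mr\Big)^2|\psi|^2\ \le\ C_0\,E^{(T)}[\psi](0).
\end{split}
\end{equation}
In particular, for every $r_e>M$ there is a constant $C$, depending only on $M$ and $r_e$, such that
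\begin{equation}\label{eq:GW}
\begin{split}
\int_{\MM\cap\{r\ge r_e\}}\ &\frac1{r^3}\Big(1-\frac Mr\Big)^2|\pr_r\psi|^2
+\frac1r\Big(1-\frac{r_{trap}}r\Big)^2\Big(\frac1{r^2}|\pr_t\psi|^2+|\nabb\psi|^2\Big)\\
&+\frac1{r^4}\Big(1-\frac Mr\Big)^2|\psi|^2\ \le\ C\,E^{(T)}[\psi](0).
\end{split}
\end{equation}
\end{theorem}

Estimate \eqref{eq:GW} is Theorem 1.1 of \cite{GW}. Our proof uses only differential operators, with no decomposition in frequencies or in spherical harmonics. Restricting to bounded $r$ gives Proposition 12.5.1 of \cite{Aretakis}, the step for which that work needs a frequency analysis.

\begin{corollary}
For $\psi$ as above and $M<r_e<R_e$, there is a constant $C=C(M,r_e,R_e)$ such that
\[
\int_{\MM\cap\{r_e\le r\le R_e\}}|\pr_r\psi|^2+|\psi|^2+(r-r_{trap})^2\big(|\pr_t\psi|^2+|\nabb\psi|^2\big)\le C\,E^{(T)}[\psi](0).
\]
\end{corollary}

\subsection{Previous works}

Radial multipliers go back to Morawetz \cite{Mor}, and were adapted to Schwarzschild by Blue--Soffer \cite{BS} and Dafermos--Rodnianski \cite{DR09}. On Kerr, Alinhac \cite{Alinhac} found an obstruction to classical multipliers for general solutions. In the sub-extremal case it has been overcome by frequency localization \cite{DR10,DRSR} and by higher order physical-space currents \cite{AB,HK}. The obstruction disappears in axial symmetry, where Stogin \cite{Stogin} constructed a classical current for all $|a|<M$.

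In the extremal case, Aretakis \cite{Aretakis} obtained integrated decay up to and including the horizon. The proof of \eqref{eq:GW} in \cite{GW} adapts Stogin's construction and has three stages. A vectorfield is first defined by integrating a piecewise function; it does not extend regularly to the horizon, and its zeroth order term vanishes on an interval. That term is then recovered by a Hardy inequality, which comes from a Riccati equation and degenerates as $r_e\to M$. Finally, a small multiple of a further Lagrangian current gives the time derivative. Fang--Giorgi--Wan \cite{FGW} follow the same approach for the axisymmetric part of their estimate on slowly rotating extremal Kerr--Newman, and absorb a negative zeroth order term near the horizon with a separate weighted estimate.

The closest work in spirit is that of Holzegel--Mavrogiannis--Velozo Ruiz \cite{HMV}, on spherically symmetric backgrounds including extremal Reissner--Nordstr\"om. They use one global multiplier for the radiation field, with fluxes controlled by the $T$-energy, and we follow this scheme. Their multiplier is derived from the geodesic flow and differs from ours. Its positivity requires a separate treatment of the spherical mean, and the time derivative is recovered afterwards.

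Our variables are suggested by the Couch--Torrence inversion \cite{CT}. Bizo\'n--Friedrich \cite{BF} observed that the axisymmetric wave equation on extremal Kerr is invariant under $r-M\mapsto 2M^2/(r-M)$, after a rescaling of $\psi$. Coordinates in which such an inversion becomes a reflection have been used on extremal Reissner--Nordstr\"om, for example in \cite{BK}. To our knowledge, the identity of Proposition \ref{prop:bulk} is new.

\subsection{Overview of the result}

Throughout the paper we set
\begin{equation}\label{eq:variables}
b=\sqrt2M,\qquad y=\frac{r-M-b}{r-M+b},\qquad \sigma=1-y^2,\qquad \Phi=\frac{\psi}{1-y}.
\end{equation}
The horizon, the trapped set and infinity are at $y=-1$, $y=0$ and $y=1$, and the inversion is $y\mapsto-y$. We multiply the equation for the radiation field $\Phi$ by $\sigma^2\Lambda\Phi$, where
\[
\Lambda=y\pr_y+\tfrac12
\]
is the generator of dilations. Up to a divergence, the result is exactly
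\begin{equation}\label{eq:K0}
\sigma^4|\pr_y\Phi|^2+\sigma^3|\Phi|^2+8y^2\sigma|\nabla_{\Sp}\Phi|^2+\tfrac12\,y\,\pr_yW\,|\pr_t\Phi|^2,
\end{equation}
where $W$ is an explicit polynomial in $y$ with $y\pr_yW\ge64M^2y^2$. Thus all four terms of the Morawetz estimate appear at once, with the right sign. One total derivative improves the weight $\sigma^3$ to $\sigma^2$, which gives the power $r^{-4}$ in \eqref{eq:GW}. No piecewise function, auxiliary ODE or small parameter is needed. We integrate only over the compact regions between $\Sigma_0$ and $\{t=\tau\}$, so there are no fluxes through the horizon or null infinity to estimate.

Section \ref{sec:kerr} fixes the geometry. Section \ref{sec:prelim} rewrites the equation and the energy in the variables \eqref{eq:variables}, and Section \ref{sec:mor} proves Theorem \ref{thm:main}.

\section{Extremal Kerr spacetime}\label{sec:kerr}

\subsection{The metric and the initial hypersurface}

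Let $|a|=M$, $\Delta=(r-M)^2$ and $|q|^2=r^2+M^2\cos^2\theta$. In the exterior $\{r>M\}$, the inverse metric is given by
\[
|q|^2g^{-1}=-\frac1\Delta\big((r^2+a^2)\pr_t+a\pr_\phi\big)^2+\Delta\,\pr_r^2+\pr_\theta^2+\Big(\frac1{\sin\theta}\pr_\phi+a\sin\theta\,\pr_t\Big)^2 .
\]
The volume form is $|q|^2\,dt\,dr\,d\omega$, where $d\omega$ is the area form of the unit sphere. From now on subscripts $t,r,y$ denote partial derivatives, and $\nabla=\nabla_{\Sp}$. Define
\[
\rho=4\Big(\frac{(r^2+M^2)^2}{(r-M)^2}-M^2\sin^2\theta\Big)>0,\qquad \D f=2\big((r-M)f_r,\ \nabla f\big).
\]
For axisymmetric $f$ we then have
\begin{equation}\label{eq:metric}
4|q|^2g^{-1}(df,df)=-\rho f_t^2+|\D f|^2,\qquad
4|q|^2\square_gf=-\rho f_{tt}+4\pr_r(\Delta f_r)+4\Delta_{\Sp}f .
\end{equation}
In particular, a graph $\{t=\gamma(r,\theta)\}$ is spacelike exactly when $|\D\gamma|^2<\rho$. This includes the slices $\{t=\tau\}$.

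As in \cite{GW}, the translates of $\Sigma_0$ along $T$ foliate $\MM$. So in the exterior $\Sigma_0=\{t=\gamma_0(r,\theta)\}$ and $\MM=\{t\ge\gamma_0\}$. Let $r^*=\int\frac{r^2+M^2}{\Delta}\,dr$. On $\Sigma_0$, the function $t+r^*$ is bounded near the horizon and $t-r^*$ is bounded near null infinity. Hence
\begin{equation}\label{eq:proper}
\gamma_0\to+\infty\quad\text{as } r\to M\text{ and as }r\to\infty .
\end{equation}

\subsection{The compactified radial coordinate}

From \eqref{eq:variables} we have $r-M=b\frac{1+y}{1-y}$, and therefore
\begin{equation}\label{eq:change}
\sigma=\frac{4b(r-M)}{(r-M+b)^2},\qquad dr=\frac{2b\,dy}{(1-y)^2},\qquad 2(r-M)\pr_r=\sigma\pr_y,\qquad \D=(\sigma\pr_y,\,2\nabla).
\end{equation}
The identity $2b(r^2+M^2)=(b+M)(r-M+b)^2+(b-M)(r-M-b)^2$ gives
\begin{equation}\label{eq:W}
W:=\sigma^2\rho=16\big(b+M+(b-M)y^2\big)^2-4M^2(1-y^2)^2\sin^2\theta .
\end{equation}
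Both terms on the right, taken with their signs, are nondecreasing in $|y|$. Since $(b-M)(b+M)=M^2$, the first term yields
\begin{equation}\label{eq:Wbounds}
W\le64b^2,\qquad yW_y\ge64M^2y^2 .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

We may assume that $\psi$ is real valued.

\subsection{The wave equation}

Since $\psi=(1-y)\Phi$, \eqref{eq:change} gives
\begin{equation}\label{eq:conj}
\sigma\psi_y=(1-y)\big(\sigma\Phi_y-(1+y)\Phi\big),\qquad (1-y)^2\,dr=2b\,dy .
\end{equation}
Now $4\pr_r\Delta\pr_r=(\sigma\pr_y+2)\,\sigma\pr_y$. Applying the first formula in \eqref{eq:conj} to each factor, we find
\[
\frac{4\pr_r(\Delta\psi_r)}{1-y}=(\sigma\pr_y+1-y)(\sigma\pr_y-1-y)\Phi=\pr_y(\sigma^2\Phi_y)-2\sigma\Phi .
\]
By \eqref{eq:metric}, the wave equation becomes
\begin{equation}\label{eq:Phi}
\rho\,\Phi_{tt}-\pr_y(\sigma^2\Phi_y)+2\sigma\Phi-4\Delta_{\Sp}\Phi=0 .
\end{equation}

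\subsection{Currents and fluxes}

A current is a triple $\PP=(\PP^t,\PP^y,\PP^{S})$, with $\PP^S$ tangent to the sphere. Its divergence and its flux density through $\{t=\gamma\}$ are
\[
\Div\PP=\pr_t\PP^t+\pr_y\PP^y+\divs\PP^S,\qquad
F_\gamma[\PP]=\big(\PP^t-\gamma_y\PP^y-\nabla\gamma\cdot\PP^S\big)\big|_{t=\gamma}.
\]
By \eqref{eq:proper}, the sets $B_\tau=\{\gamma_0\le\tau\}\subset(-1,1)\times\Sp$ and $\MM_\tau=\{\gamma_0\le t\le\tau\}$ are compact. The divergence theorem reads
\begin{equation}\label{eq:stokes}
\int_{\MM_\tau}\Div\PP\ dt\,dy\,d\omega=\int_{B_\tau}\big(F_\tau[\PP]-F_{\gamma_0}[\PP]\big)\,dy\,d\omega .
\end{equation}
On an axisymmetric spacelike graph $\{t=\gamma\}$, a bar denotes restriction to the graph, and we write
\[
\nu=\D\gamma,\qquad \beta=\rho-|\nu|^2>0,\qquad \eta=\D\bar\Phi=\D\Phi+\Phi_t\,\nu,\qquad
e_\gamma=\beta\Phi_t^2+|\eta|^2+2\sigma\Phi^2 .
\]
The $y$-components of $\nu$ and $\eta$ are denoted by $\nu_1$ and $\eta_1$.

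\subsection{Boundedness of the energy}

\begin{lemma}\label{lem:energy}
For every $\tau$,
\[
\int_{B_\tau}e_\tau\,dy\,d\omega=\int_{B_\tau}e_{\gamma_0}\,dy\,d\omega\le\frac4b\,E^{(T)}[\psi](0).
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:Phi} by $2\Phi_t$ shows that the current
\[
J=\big(\rho\Phi_t^2+|\D\Phi|^2+2\sigma\Phi^2,\ -2\sigma^2\Phi_t\Phi_y,\ -8\Phi_t\nabla\Phi\big)
\]
is divergence free. Its flux density is $F_\gamma[J]=J^t+2\Phi_t\,\nu\cdot\D\Phi=e_\gamma$, so the equality follows from \eqref{eq:stokes}.

On $\Sigma_0$, the unit normal times the induced volume form is $-|q|^2\operatorname{grad}_g(t-\gamma_0)\,dr\,d\omega$. So \eqref{eq:metric} and \eqref{eq:conj} give
\[
E^{(T)}[\psi](0)=\frac18\int\big(\beta\psi_t^2+|\D\bar\psi|^2\big)\,dr\,d\omega
=\frac b4\int\Big(\beta\Phi_t^2+\big(\sigma\bar\Phi_y-(1+y)\bar\Phi\big)^2+4|\nabla\bar\Phi|^2\Big)dy\,d\omega .
\]
Expanding the square,
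\[
\big(\sigma\bar\Phi_y-(1+y)\bar\Phi\big)^2=\sigma^2\bar\Phi_y^2+2\sigma\bar\Phi^2-\pr_y\big((1+y)\sigma\bar\Phi^2\big).
\]
The quantity $(1+y)\sigma\bar\Phi^2=\frac1{2b}(1+y)^2(r-M+b)\bar\psi^2$ vanishes at $y=-1$ because $\psi$ is bounded there, and at $y=1$ because $r\bar\psi^2\to0$. Hence $E^{(T)}[\psi](0)=\frac b4\int e_{\gamma_0}\,dy\,d\omega$, and $e_{\gamma_0}\ge0$ gives the inequality.
\end{proof}

\section{Morawetz estimates}\label{sec:mor}

Let $N=\sigma^2\Lambda\Phi=\sigma^2(y\Phi_y+\frac12\Phi)$, and define the current $\PP$ by
\begin{equation}\label{eq:P}
\PP^t=\rho N\Phi_t,\qquad
\PP^y=-\sigma^2N\Phi_y-\tfrac12y\sigma^2\big(\rho\Phi_t^2-|\D\Phi|^2-\sigma\Phi^2\big),\qquad
\PP^S=-4N\nabla\Phi .
\end{equation}

\subsection{The dilation identity}

\begin{proposition}\label{prop:bulk}
If $\Phi$ solves \eqref{eq:Phi}, then
\[
-\Div\PP\ \ge\ \KK:=\tfrac12\sigma^2\big(\sigma^2\Phi_y^2+\Phi^2\big)+8y^2\sigma|\nabla\Phi|^2+32M^2y^2\Phi_t^2 .
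\]
\end{proposition}

\begin{proof}
We multiply \eqref{eq:Phi} by $N$. For any weight $h$ and any function $f$,
\[
h\,f\,\Lambda f=\pr_y\big(\tfrac12yhf^2\big)-\tfrac12yh_yf^2 .
\]
Taking $(h,f)=(W,\Phi_t)$ and $(h,f)=(4\sigma^2,\nabla\Phi)$, we get
\begin{align}
\rho\Phi_{tt}\,N&=\pr_t(\rho N\Phi_t)-\pr_y\big(\tfrac12yW\Phi_t^2\big)+\tfrac12yW_y\Phi_t^2,\label{eq:time}\\
-4\Delta_{\Sp}\Phi\,N&=-\divs(4N\nabla\Phi)+\pr_y\big(2y\sigma^2|\nabla\Phi|^2\big)+8y^2\sigma|\nabla\Phi|^2.\label{eq:ang}
\end{align}
For the radial terms put $m=\sigma^2\Phi_y$, so that $N=ym+\frac12\sigma^2\Phi$. Then
\[
\pr_y\big(\tfrac12ym^2+\tfrac12\sigma^2\Phi m\big)=m_yN+m^2-2y\sigma\Phi m,\qquad
2\sigma\Phi\,N=2y\sigma\Phi m+\sigma^3\Phi^2 .
\]
The mixed terms cancel, leaving
\begin{equation}\label{eq:rad}
(-m_y+2\sigma\Phi)\,N=-\pr_y\big(\tfrac12ym^2+\tfrac12\sigma^2\Phi m\big)+m^2+\sigma^3\Phi^2 .
\end{equation}
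The left-hand sides of \eqref{eq:time}, \eqref{eq:ang} and \eqref{eq:rad} add up to zero. The right-hand sides add up to \eqref{eq:K0} plus $\Div\PP-\pr_y(\frac12y\sigma^3\Phi^2)$. Therefore
\[
-\Div\PP=\Big[m^2+\sigma^3\Phi^2-\pr_y\big(\tfrac12y\sigma^3\Phi^2\big)\Big]+8y^2\sigma|\nabla\Phi|^2+\tfrac12yW_y\Phi_t^2 .
\]
The bracket equals
\[
m^2-y\sigma\Phi m+\tfrac12(1+5y^2)\sigma^2\Phi^2=\tfrac12\big(m^2+\sigma^2\Phi^2\big)+\tfrac12(m-y\sigma\Phi)^2+2y^2\sigma^2\Phi^2,
\]
and \eqref{eq:Wbounds} completes the proof.
\end{proof}

\subsection{The boundary terms}

\begin{lemma}\label{lem:flux}
On every axisymmetric spacelike graph, $|F_\gamma[\PP]|\le16b\,e_\gamma$.
\end{lemma}

\begin{proof}
Let $n=\rho\Phi_t+\nu\cdot\D\Phi=\beta\Phi_t+\nu\cdot\eta$. By \eqref{eq:P},
\[
F_\gamma[\PP]=Nn+\tfrac12y\sigma\nu_1\big(\rho\Phi_t^2-|\D\Phi|^2-\sigma\Phi^2\big).
\]
Substituting $\D\Phi=\eta-\Phi_t\nu$ gives
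\[
N=\sigma\big(y\eta_1+\tfrac12\sigma\Phi\big)-y\sigma\nu_1\Phi_t,\qquad
\rho\Phi_t^2-|\D\Phi|^2=2n\Phi_t-\beta\Phi_t^2-|\eta|^2 .
\]
The terms containing $n\Phi_t$ cancel, and so
\[
F_\gamma[\PP]=\sigma\big(y\eta_1+\tfrac12\sigma\Phi\big)\,n-\tfrac12y\sigma\nu_1\big(\beta\Phi_t^2+|\eta|^2+\sigma\Phi^2\big).
\]
Since $\beta+|\nu|^2=\rho$, we have $|\nu_1|\le\sqrt\rho$ and, by Cauchy--Schwarz, $|n|\le\sqrt{\rho\,e_\gamma}$. Also $|y\eta_1+\frac12\sigma\Phi|\le\frac32\sqrt{e_\gamma}$. Thus $|F_\gamma[\PP]|\le2\sigma\sqrt\rho\,e_\gamma=2\sqrt W\,e_\gamma$, and $\sqrt W\le8b$ by \eqref{eq:Wbounds}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Combining \eqref{eq:stokes}, Proposition \ref{prop:bulk} and Lemmas \ref{lem:flux} and \ref{lem:energy}, we obtain
\[
\int_{\MM_\tau}\KK\,dt\,dy\,d\omega\le16b\int_{B_\tau}(e_{\gamma_0}+e_\tau)\,dy\,d\omega\le128\,E^{(T)}[\psi](0).
\]
Letting $\tau\to\infty$ gives the same bound on all of $\MM$.

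It remains to return to $\psi$ and $r$. By \eqref{eq:conj} and $(\sigma\Phi_y-(1+y)\Phi)^2\le5(\sigma^2\Phi_y^2+\Phi^2)$,
\[
\Big(\sigma^2\big(\Delta\psi_r^2+\psi^2\big)+y^2\sigma|\nabla\psi|^2+M^2y^2\psi_t^2\Big)\,dr\le9b\,\KK\,dy .
\]
Since $r\le r-M+b\le\sqrt2\,r$ in the exterior, we have
\[
\sigma\ge\frac{2M}r\Big(1-\frac Mr\Big),\qquad y^2\ge\frac12\Big(1-\frac{r_{trap}}r\Big)^2 .
\]
Dividing by $M$ and using $|q|^2\le2r^2$ yields \eqref{eq:global}. Finally, for $r\ge r_e$ we have $1-\frac Mr\ge1-\frac M{r_e}$ and $r^{-3}\le M^{-1}r^{-2}$, so \eqref{eq:global} implies \eqref{eq:GW}. \qed

\begin{remark}
The proof applies to every extremal Kerr--Newman spacetime, with $b=\sqrt{M^2+a^2}$ and $r_{trap}=M+b$. One replaces $M^2$ by $a^2$ in $\rho$, in $|q|^2$ and in the last term of \eqref{eq:W}, and finds $yW_y\ge64a^2y^2$. So \eqref{eq:global} holds with the coefficient of $|\pr_t\psi|^2$ multiplied by $a^2/M^2$. For extremal Reissner--Nordstr\"om, where $a=0$ and $y=1-\frac{2M}r$, that term is lost, but the other terms are obtained without any symmetry assumption on $\psi$.
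\end{remark}

\end{document}
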